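# Quenched large deviations for nonlinear filtering in arbitrary dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A uniformly elliptic diffusion in $\mathbb R^d$ is observed through a map $h:\mathbb R^d\to\mathbb R^m$ in white noise of intensity $\varepsilon$. Pardoux and Zeitouni proved an almost sure large deviation principle (LDP) for the filter when $d=m=1$ and $h'\ge h_0>0$. We prove the LDP and the corresponding density asymptotics for all $d$ and $m$, under a connectedness condition on the fibres of $h$. The rate function is an Agmon distance. For $m<d$ we also find a second large deviation regime inside the fibre, at speed $\varepsilon^{-1/2}$, with an explicit rate function.

## 1. Introduction and results

Consider
$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad dY^\varepsilon_t=h(X_t)\,dt+\varepsilon\,dV_t,\qquad Y_0^\varepsilon=0,$$
where $X_t\in\mathbb R^d$, $Y_t^\varepsilon\in\mathbb R^m$ and $0<\varepsilon\le1$. The initial state $X_0$ and the standard Brownian motions $B,V$ are independent. Let $\mu^\varepsilon_t$ be the law of $X_t$ given $\mathcal Y_t=\sigma(Y^\varepsilon_s:s\le t)$. We use its pathwise version (2.1), which is defined for all $t$ and $\varepsilon$ at once.

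### Previous results

Pardoux and Zeitouni [10], extending the case $h(x)=x$ of [15], treat $d=m=1$ and $\sigma=1$. They assume that:

- $h'\ge h_0>0$, and $h''$ vanishes at infinity;
- $b,b',h,h',h'',h'b,h'h,hb$ are Lipschitz;
- $X_0$ has a bounded density whose logarithm satisfies a local Lipschitz bound.

They prove that, almost surely, $\mu_1^\varepsilon$ satisfies an LDP at speed $1/\varepsilon$ with rate function
$$\int_{X_1}^x\big(h(z)-h(X_1)\big)\,dz, \tag{1.1}$$
and they obtain locally uniform asymptotics for its density. They expect an extension to $m=d$ with $h$ one-to-one. They write that the case $m<d$, the most relevant for applications, "would require completely new additional ideas".

To my knowledge, [10] is still the best quenched LDP in this regime. Picard [11, 12] constructs approximate filters, also in several dimensions. The multidimensional large deviation results [8, 9, 13] concern the different regime in which the signal noise vanishes too.

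### New results

We make two assumptions.

**(H1)** $b$ and $\sigma$ are Lipschitz, $\sigma$ is bounded, and $a=\sigma\sigma^\top$ is uniformly positive definite. The map $h$ is $C^2$ with bounded first and second derivatives.

**(H2)** At least one of the following holds for some $c,C>0$:

- **(H2a)** $Ee^{c|X_0|^2}<\infty$;
- **(H2b)** $|h(x)|\ge c|x|-C$ for all $x$. In this case the law of $X_0$ is arbitrary.

Write $|e|_x=(e\cdot a(x)^{-1}e)^{1/2}$. For a Lipschitz function $w\ge0$, the *Agmon distance* is
$$d_w(x,x')=\inf_\gamma\int w(\gamma)\,|\dot\gamma|_\gamma ,$$
where $\gamma$ ranges over Lipschitz curves from $x$ to $x'$. Let $d_w^\delta(x)$ be the $d_w$-distance from $x$ to $\{w\le\delta\}$. With $w=|h-h(X_t)|$, set
$$J_t(x)=d_w(X_t,x),\qquad J_t^\delta(x)=d_w^\delta(x).$$

**Theorem 1.** *Assume (H1) and (H2), with $d,m$ arbitrary. Almost surely, the following holds for all $t>0$ simultaneously.*

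*(i) The measure $\mu_t^\varepsilon$ has a continuous density $q_t^\varepsilon$. For every Borel set $G$, compact set $K$ and $\delta>0$,*
$$-\inf_{G^\circ}J_t\le\liminf_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon_t(G)\le\limsup_{\varepsilon\to0}\varepsilon\log\mu^\varepsilon_t(G)\le-\inf_GJ^\delta_t, \tag{1.2}$$
$$-J_t-o(1)\le\varepsilon\log q^\varepsilon_t\le-J_t^\delta+o(1)\quad\text{uniformly on }K. \tag{1.3}$$

*(ii) Suppose that*
$$\lim_{\delta\to0}\ \sup\{J_t(z):|h(z)-h(X_t)|\le\delta\}=0. \tag{F}$$
*Then $\mu_t^\varepsilon$ satisfies the full LDP at speed $1/\varepsilon$ with rate function $J_t$, and $\varepsilon\log q_t^\varepsilon\to-J_t$ locally uniformly. The rate function is good if $h$ is proper.*

*(iii) Condition (F) holds, whatever the value of $X_t$, in each of these cases:*

- *(a) $h$ is a homeomorphism onto its image, which includes every one-to-one $h$ when $m=d$;*
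- *(b) $h$ is linear, of any rank;*
- *(c) $h$ is proper and each fibre is connected by Lipschitz curves;*
- *(d) $Dh\,Dh^\top\ge c\,\mathrm{Id}$ for some $c>0$.*

For $d=m=1$, $\sigma=1$ and $h$ increasing, $J_1$ equals (1.1). The hypotheses of [10] imply (H1), (H2b) and (a), so Theorem 1 contains the main theorem of [10]. Case (a) gives the extension expected there, and allows $Dh$ to degenerate. Cases (b)–(d) allow $m<d$.

Condition (F) cannot be dropped. If $X$ is a Brownian motion on $\mathbb R$ started at $0$ and $h(x)=\sqrt{1+x^2}$, then $q_t^\varepsilon$ is even, although $J_t(-X_t)>0$ when $X_t\neq0$.

Under (F), $J_t$ vanishes on the whole fibre through $X_t$. The next theorem describes the filter inside the fibre. In case (d), put
$$\mathcal M=h^{-1}(h(X_1)),\qquad A(x)=\big(Dh\,a\,Dh^\top(x)\big)^{1/2},$$
$$\kappa(x)=\tfrac14\operatorname{tr}\big[(A(x)-A(X_1))\,A(x)^{-1}(A(x)-A(X_1))\big].$$
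For $x\in\mathcal M$, let $I(x)$ be the infimum of $\int\sqrt{2\kappa(\gamma)}\,|\dot\gamma|_\gamma$ over Lipschitz curves *in $\mathcal M$* from $X_1$ to $x$. Define $I^\delta(x)$ in the same way, but let the curve start anywhere in $\mathcal M\cap\{\sqrt{2\kappa}\le\delta\}$. Set $I=I^\delta=\infty$ off $\mathcal M$.

**Theorem 2.** *Assume (H1), (H2a), $m<d$ and $Dh\,Dh^\top\ge c\,\mathrm{Id}$. Almost surely, for all open $O$, compact $K$ and $\delta>0$,*
$$\liminf_{\varepsilon\to0}\sqrt\varepsilon\log\mu_1^\varepsilon(O)\ge-\inf_OI,\qquad \limsup_{\varepsilon\to0}\sqrt\varepsilon\log\mu_1^\varepsilon(K)\le-\inf_KI^\delta .$$
*If $\sup\{I(z):z\in\mathcal M,\ \kappa(z)\le\delta\}\to0$ as $\delta\to0$, then $\mu_1^\varepsilon$ satisfies the weak LDP (upper bound on compact sets) at speed $\varepsilon^{-1/2}$ with rate function $I$.*

**Example (stochastic volatility).** Let $h(x_1,x_2)=x_1$ and $\sigma=\operatorname{diag}(\varsigma(x_2),1)$, where $\varsigma$ is Lipschitz, strictly increasing, and bounded between positive constants. Assume (H2a), and let $b$ be any Lipschitz drift. Both LDPs then hold. Writing $X_1=(\bar x_1,\bar x_2)$,
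$$J_1(x)=\frac{(x_1-\bar x_1)^2}{2\varsigma(x_2)}\,(1+o(1))\quad(x_1\to\bar x_1),\qquad I(\bar x_1,x_2)=\int_{\bar x_2}^{x_2}\frac{\varsigma(z)-\varsigma(\bar x_2)}{\sqrt{2\varsigma(z)}}\,dz .$$

Degenerate signals are not treated here. When (F) fails, we obtain only the bounds (1.2) and (1.3).

### Method

We do not use Picard's representation, on which [10] relies. We use the elementary Bayesian fact that a posterior rarely gives very small mass to the cell containing the truth. This lets us restart the filter shortly before time $t$, at a polynomial cost. On the remaining window we use exponential weights in the manner of Agmon [1]. The link between Agmon distances and path large deviations goes back to [4, 14]. The quantity $\kappa$ is a Kullback–Leibler rate; for $m=1$ its quadratic approximation gives the Fisher information of Gloter and Jacod [7].

**Notation.** We write $\lambda=1/\varepsilon$, $\|f\|_s=\sup_{[0,s]}|f|$, $\mathbb B(x,r)$ for balls, and $\mathcal L$ for the generator of $X$. We often drop the superscript $\varepsilon$. Constants $c,C>0$ may depend on the model and, once it is fixed, on the realization $(X,V)$. They never depend on $\lambda$.

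We use two facts about $d_w$:
$$|w(x)^2-w(x')^2|\le C\,d_w(x,x'), \tag{1.4}$$
$$d_w(x,x')=\inf_{T,\phi}\ \frac12\int_0^T\big(|\dot\phi|_\phi^2+w(\phi)^2\big), \tag{1.5}$$
where $\phi$ is Lipschitz, $\phi_0=x$ and $\phi_T=x'$. For (1.4), differentiate $w^2$ along a curve. In (1.5), "$\le$" is the arithmetic–geometric mean inequality. For "$\ge$", run a curve at speed $w+\eta$ and let $\eta\to0$. The same proof applies to curves confined to $\mathcal M$.

## 2. A priori bounds on the posterior

Let $\xi$ be a copy of the signal on an auxiliary probability space, with probability $\mathbb P$ and expectation $\mathbb E$. Write $\mathbb E_{s,z}$ when it starts from $z$ at time $s$. Let $M$ be its martingale part. For fixed continuous paths $X,V$, put
$$\mathcal N_t=h(\xi_t)\cdot V_t-\int_0^tV_r\cdot dh(\xi_r),\qquad Q_t=\int_0^t|h(\xi_r)-h(X_r)|^2dr .$$
Thus $\mathcal N_t$ is $\int_0^t h(\xi)\cdot dV$, integrated by parts. The Kallianpur–Striebel formula in its pathwise form [5], with a factor independent of $\xi$ cancelled, says that
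$$\Pi_t^\lambda(F)=\frac{\mathbb E[Fe^{\ell_t}]}{\mathbb E[e^{\ell_t}]},\qquad \ell_t=\lambda\mathcal N_t-\frac{\lambda^2}2Q_t, \tag{2.1}$$
is a version of the law of the signal path given $\mathcal Y_t$. We let $\mu_t^\varepsilon$ be the law of $\xi_t$ under $\Pi_t^\lambda$. The denominator is finite by Step 2 below.

Fix an integer $k\ge2$. Put $n=\lfloor\lambda\rfloor$ and define the grids
$$\Lambda_n=[n,n+1)\cap n^{-6}\mathbb Z,\qquad \mathcal T_n=[1/k,k]\cap n^{-2}\mathbb Z .$$

**Lemma 3.** *Almost surely there are $c,C$ such that, for all large real $\lambda$ and all $s\in\mathcal T_n$:*

1. $\mu_s^\varepsilon(\mathbb B(X_s,\varepsilon))\ge\lambda^{-C}$;
2. $\Pi_s^\lambda(e^{c\|\xi\|_s^2})\le\lambda^C$;
3. *$\Pi_s^\lambda(\mathcal E)\le2\Pi_s^{\lambda'}(\mathcal E)+e^{-n^3}$ for every event $\mathcal E$ and every $\lambda'\in[n,n+1)$ with $|\lambda-\lambda'|\le n^{-6}$.*

**Proof.** *Step 1: a pathwise bound.* Call $\Xi$ sub-Gaussian if $e^{c\Xi^2}$ is integrable for some $c>0$. Let $\Xi_0=1+\|M\|_k$, with $|\xi_0|$ added in case (H2a). This variable is sub-Gaussian. For $s\in[1/k,k]$ and a deterministic $C$,
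$$\|\xi\|_s\le C\Big(\Xi_0+\Big\|\int_0^\cdot h(\xi_r)dr\Big\|_s\Big). \tag{2.2}$$
Indeed, Gronwall's lemma gives $\|\xi-\xi_0\|_r\le C(r|\xi_0|+\Xi_0)$ for $r\le k$, which suffices under (H2a). Under (H2b), for a small fixed $r\le1/k$, it also gives $|r^{-1}\int_0^rh(\xi)|\ge\frac c2|\xi_0|-C\Xi_0$, and (2.2) follows.

*Step 2: continuity in $\lambda$.* Fix $(X,V)$. The variable $\Xi=\Xi_0+\|\int_0^\cdot V\cdot Dh(\xi)\,dM\|_k$ is sub-Gaussian. Put $H=\Xi+\sqrt{Q_s}$. By (2.2) and the linear growth of $h$ and $\mathcal Lh$,
$$\|\xi\|_s+|\mathcal N_s|\le CH.$$
For small $\alpha>0$ we therefore have
$$\ell_s+\alpha H^2\le C\lambda^2+2\alpha H^2-\tfrac12Q_s\le C\lambda^2+4\alpha\Xi^2 .$$
Restricting to an event $\{\|\xi\|_k+\Xi\le C\}$ of probability at least $1/2$ shows that $\mathbb Ee^{\ell_s}\ge e^{-C\lambda^2}$. Hence
$$\Pi_s^\lambda(e^{\alpha H^2})\le e^{C\lambda^2}\qquad(\lambda\ge1,\ 1/k\le s\le k). \tag{2.3}$$
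For large $n$ this gives $\Pi_s^\lambda(e^{\alpha H^2/2};H>n^2)\le e^{-n^3}$.

On $\{H\le n^2\}$ we have $|\partial_\lambda\ell_s|\le Cn^5$. So $\Pi_s^\lambda$ and $\Pi_s^{\lambda'}$, conditioned on this event, differ by a density $e^{O(1/n)}$. Consequently
$$\Pi_s^\lambda(F)\le2\Pi_s^{\lambda'}(F)+e^{-n^3}\quad\text{whenever }0\le F\le e^{\alpha H^2/2}. \tag{2.4}$$
This proves (3).

*Step 3: bounds on the grid.* There are $O(n^8)$ pairs $(\lambda,s)\in\Lambda_n\times\mathcal T_n$. Partition $[-n,n]^d$ into $O(n^{2d})$ cubes of diameter less than $1/(n+1)$. For each cube $\mathcal C$ and each $\beta>0$, conditioning on $\mathcal Y_s$ gives
$$P\big(X_s\in\mathcal C,\ \mu_s(\mathcal C)\le\beta\big)=E\big[\mu_s(\mathcal C);\ \mu_s(\mathcal C)\le\beta\big]\le\beta .$$
Take $\beta=n^{-2d-10}$. By Borel–Cantelli, for large $n$ and all grid pairs, the cube containing $X_s$ has mass greater than $\beta$. With (2.4), this proves (1).

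Next apply (2.2) to $X$ itself, using $\int_0^\cdot h(X)=Y^\varepsilon-\varepsilon V$. For small $c$ we get
$$\Pi_s^\lambda(e^{c\|\xi\|_s^2})=E[e^{c\|X\|_s^2}\mid\mathcal Y_s]\le e^{C\|Y^\varepsilon\|_s^2}\,E[\Psi\mid\mathcal Y_s],$$
where $\Psi$ is integrable and does not depend on $\lambda$ or $s$. By Markov's inequality and Borel–Cantelli, the last factor is at most $n^{10}$ for large $n$ and all grid pairs. Also $\sup_{\varepsilon\le1}\|Y^\varepsilon\|_k<\infty$. Decreasing $c$ so that (2.4) applies proves (2). ∎

## 3. Two tools

Consider a window $[s,s']$ of length $S\varepsilon$, a starting point $\xi_s=z$, and a vector $y\in\mathbb R^m$. For $0\le\tau\le S$ define
$$\zeta_\tau=\sqrt\lambda\,(\xi_{s+\varepsilon\tau}-z),\qquad v_\tau=\sqrt\lambda\,(V_{s+\varepsilon\tau}-V_s),$$
$$U_\tau=\sqrt\lambda\,(h(\xi_{s+\varepsilon\tau})-y),\qquad U^0_\tau=\sqrt\lambda\,(h(X_{s+\varepsilon\tau})-y).$$
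For a standard Brownian motion $W$,
$$d\zeta=\sqrt\varepsilon\,b(\xi)\,d\tau+\sigma(\xi)\,dW,\qquad dU=\sqrt\varepsilon\,\mathcal Lh(\xi)\,d\tau+Dh\,\sigma(\xi)\,dW. \tag{3.1}$$
Up to a term independent of $\xi$, the increment $\ell_{s'}-\ell_s$ equals
$$\ell(U)=U_0\cdot v_S+\int_0^S(v_S-v_\tau)\cdot dU_\tau-\frac12\int_0^S|U-U^0|^2d\tau .$$
Define the kernel $\mathcal K_{s,s'}(z,G)=\mathbb E_{s,z}[e^{\ell(U)};\xi_{s'}\in G]$. By the Markov property, $\mu_{s'}$ is proportional to $\mu_s\mathcal K_{s,s'}$.

**Lemma 4.** *Suppose $1\le S\le\Theta\le\lambda^{1/10}$ and $\|v\|_S,\|U^0\|_S\le\Theta$. Put $\mathcal Q=\int_0^S|U|^2d\tau$. For each $\eta>0$ there is a random variable $R\ge\|\zeta\|_S$ such that, for all $p\ge1$,*
$$|\ell(U)+\tfrac12\mathcal Q|\le\eta\mathcal Q+R,\qquad \mathbb E_{s,z}e^{pR}\le\exp\big(C_{p,\eta}\Theta^3(1+\sqrt\varepsilon|z|)\big).$$

**Proof.** The drifts in (3.1) are bounded by $C\sqrt\varepsilon(1+|z|)+C\varepsilon|\zeta|$. Gronwall's lemma gives
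$$\|\zeta\|_\tau\le C\tau\sqrt\varepsilon(1+|z|)+C\Big\|\int_0^\cdot\sigma\,dW\Big\|_\tau. \tag{3.2}$$
Since $|U-U_0|\le C|\zeta|$ and $S\ge1$, we have $|U_0|\le\sqrt{\mathcal Q}+C\|\zeta\|_S$. Moreover,
$$|\ell(U)+\tfrac12\mathcal Q|\le\Theta|U_0|+\Big|\int_0^S(v_S-v)\cdot dU\Big|+\Theta\sqrt{S\mathcal Q}+\tfrac12S\Theta^2 .$$
By Young's inequality we may take
$$R=C_\eta\Theta^3(1+\sqrt\varepsilon|z|)+C\Theta\Big\|\int_0^\cdot\sigma\,dW\Big\|_S+\Big|\int_0^S(v_S-v)\cdot Dh\,\sigma\,dW\Big| .$$
The path $v$ is deterministic under $\mathbb P$. The last two terms thus come from martingales with quadratic variation at most $C\Theta^3$, which gives the moment bound. ∎

**Lemma 5.** *Let $w\ge0$ be Lipschitz and vanish somewhere. Let $\delta,L>0$ and $0<\eta<1$. There are $\alpha,T_0>0$ and a smooth $f\ge0$, bounded together with its first two derivatives, such that*
$$f\ge(1-\eta)\min(d_w^\delta,L)-\eta,\qquad \frac f{T_0}+\frac12|\sigma^\top\nabla f|^2\le\Big(\frac12-\alpha\Big)w^2 .$$

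**Proof.** The function $F=\min(d_w^\delta,L)$ is locally Lipschitz, vanishes on $\{w\le\delta\}$, and satisfies $|\sigma^\top\nabla F|\le w$ almost everywhere. By (1.4), $w$ is bounded on $\{F<L\}$, so $F$ is globally Lipschitz.

For small $\rho$, the mollification $F_\rho$ at scale $\rho$ vanishes near $\{w\le\delta/2\}$. It also satisfies $|F_\rho-F|\le C\rho$ and $|\sigma^\top\nabla F_\rho|\le w+C\rho$. Take $f=(1-\eta)F_\rho$ with $\rho$ small. Then the first inequality holds, and
$$|\sigma^\top\nabla f|\le(1-\eta/2)w,\qquad f\le4L\delta^{-2}w^2.$$
The second inequality follows with $\alpha=\eta/8$ and $T_0=32L/(\eta\delta^2)$. ∎

## 4. Proof of Theorem 1

Fix a realization for which Lemma 3 holds for every $k$, and for which $X$ and $V$ are locally Hölder with exponent $0.45$. No further null set is removed, so the argument applies to all $t$ at once.

Fix $t>0$, and set $y=h(X_t)$ and $w=|h-y|$. Given $T\ge3$, choose $s=s(\lambda)\in\mathcal T_n$ with $\lambda(t-s)\to T$. Put
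$$\nu_r=\mu_s\mathcal K_{s,r},\qquad t_\theta=t+\theta\varepsilon\quad(|\theta|\le1).$$
On the window $[s,t_\theta]$ we have $S\to T+\theta$ and $\mathcal Q=\lambda^2\int_s^{t_\theta}w(\xi_r)^2dr$. By Hölder continuity, Lemma 4 applies for large $\lambda$ with $\Theta=\lambda^{1/10}$. Combined with Lemma 3(2), it gives, for every $p$,
$$\int\mu_s(dz)\,\mathbb E_{s,z}\exp\Big(pR+p\sup_{[s,t_\theta]}|\xi|\Big)\le e^{o(\lambda)}. \tag{4.1}$$
In particular $\nu_t(\mathbb R^d)\le e^{o(\lambda)}$.

### Step 1: upper bound

Take $f,\alpha,T_0$ from Lemma 5, and let $T\ge T_0+2$. Itô's formula for $\lambda\frac{r-s}{t_\theta-s}f(\xi_r)$ gives
$$\lambda f(\xi_{t_\theta})\le Z+\lambda^2\int_s^{t_\theta}\frac{f(\xi_r)}S\,dr+C\Big(1+\sup_{[s,t_\theta]}|\xi|\Big).$$
Here $Z$ is the terminal value of a martingale started at $0$ with $\langle Z\rangle\le\lambda^2\int_s^{t_\theta}|\sigma^\top\nabla f|^2(\xi_r)dr$. With $p=1+\alpha$, Lemma 5 yields
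$$\lambda^2\int_s^{t_\theta}\frac{f(\xi_r)}S\,dr+\frac p2\langle Z\rangle\le p\Big(\frac12-\alpha\Big)\mathcal Q\le\frac{1-\alpha}2\mathcal Q .$$
Lemma 4, with parameter $\alpha/2$, now gives
$$\lambda f(\xi_{t_\theta})+\ell(U)\le\Big(Z-\frac p2\langle Z\rangle\Big)+R+C\Big(1+\sup_{[s,t_\theta]}|\xi|\Big).$$
The variable $\exp(Z-\frac p2\langle Z\rangle)$ has $L^p$ norm one. By Hölder's inequality and (4.1),
$$\nu_{t_\theta}(e^{\lambda f})\le e^{o(\lambda)}. \tag{4.2}$$

### Step 2: lower bound

Let $\phi$ be a Lipschitz path of duration $T_1$ from $X_t$ to a point of an open set $O$, and let $T\ge T_1+2$. Extend $\phi$ to duration $S$ by letting it wait at $X_t$ first. This does not change its action in (1.5). Let
$$\mathcal E=\Big\{\sup_{\tau\le S}|\xi_{s+\varepsilon\tau}-\phi_\tau|<\rho\Big\}.$$
Uniformly in $z\in\mathbb B(X_s,\varepsilon)$,
$$\mathbb P_{s,z}(\mathcal E)\ge\exp\Big(-\frac\lambda2\int|\dot\phi|^2_\phi-o(\lambda)\Big).$$
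This is the usual Freidlin–Wentzell lower bound [6]. The process $\xi_{s+\varepsilon\tau}$ has drift $\varepsilon b$ and noise coefficient $\sqrt\varepsilon\sigma$, and its starting point tends to $X_t$. Adding the drift $\dot\phi$ makes the probability of $\mathcal E$ tend to one. By Girsanov's theorem, the relative entropy of this change is $\frac\lambda2\int|\dot\phi|_\phi^2+o(\lambda)$.

By Lemma 4, $\mathbb P_{s,z}(R>\eta\lambda)\le e^{-p\eta\lambda+o(\lambda)}$ for every $p$, so this event can be discarded. On the rest of $\mathcal E$,
$$\ell(U)\ge-\lambda(\tfrac12+\eta)\int_0^S(w(\phi)+C\rho)^2-\eta\lambda .$$
Integrate in $z$ using Lemma 3(1), and let $\rho,\eta\to0$. We obtain
$$\liminf_{\varepsilon\to0}\varepsilon\log\nu_{t_\theta}(O)\ge-\frac12\int\big(|\dot\phi|_\phi^2+w(\phi)^2\big). \tag{4.3}$$

Taking $\phi$ constant, and using (4.1), shows that $\varepsilon\log\nu_t(\mathbb R^d)\to0$ for every $T\ge3$. The measure $\mu_t=\nu_t/\nu_t(\mathbb R^d)$ does not depend on $T$. So (4.3) and (1.5) give the lower bound in (1.2). Chebyshev's inequality and (4.2) give the upper bound, on letting $\eta\to0$ and $L\to\infty$ in Lemma 5.

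### Step 3: the density

We use the following standard facts. Let $a$ be bounded, Lipschitz and uniformly elliptic, and let $\beta,\chi$ be bounded and measurable on $(-1,2)\times\mathbb B(0,4)$. Suppose that nonnegative measures $\tilde\nu_r$ satisfy, in integrated form and for all test functions $\varphi$,
$$\frac d{dr}\tilde\nu_r(\varphi)=\tilde\nu_r\big(\tfrac12\operatorname{tr}(aD^2\varphi)+\beta\cdot\nabla\varphi+\chi\varphi\big). \tag{4.4}$$
Then they have a jointly continuous density $\psi(r,x)$ that is locally Sobolev in $x$ [3, §6.4]. It is therefore a weak solution of the corresponding divergence-form equation. Harnack's inequality [2] gives
$$\psi(0,0)\le C\psi(r,x)\qquad(\tfrac12\le r\le1,\ |x|\le1),$$
where $C$ depends only on $d$ and the bounds on the coefficients.

Put $\bar V_r=V_r-V_s$ and $\tilde\nu_r(dx)=e^{-\lambda(h(x)-y)\cdot\bar V_r}\nu_r(dx)$. This is the law of $\xi_r$, started from $\mu_s$, weighted by
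$$\exp\Big(-\lambda\int_s^r\bar V\cdot dh(\xi)-\frac{\lambda^2}2\int_s^r|h(\xi)-h(X)|^2\Big).$$
The weight has all moments by (2.3). Itô's formula therefore gives (4.4), with
$$\beta=b-\lambda aDh^\top\bar V_r,\qquad \chi=-\lambda\bar V_r\cdot\mathcal Lh+\frac{\lambda^2}2|\sigma^\top Dh^\top\bar V_r|^2-\frac{\lambda^2}2|h-h(X_r)|^2 .$$
This holds for any $0<s<t$ and $\lambda\ge1$, so the continuous density $q_t^\varepsilon$ exists.

On a fixed bounded neighbourhood of $K$, for $s\le r\le t+2\varepsilon$ and large $\lambda$, we have $|\beta|\le C\lambda$ and $|\chi|\le C\lambda^2$, with $C$ independent of $T$. After rescaling space by $\varepsilon$ and time by $\varepsilon^2$, the coefficients are bounded uniformly in $\lambda$.

Fix $\rho\in(0,1]$. Chaining $\lceil\rho\lambda\rceil$ Harnack inequalities gives
$$\psi(r,x)\le e^{C\rho\lambda}\,\psi(r+\rho\varepsilon,x')$$
for $r\in\{t_{-\rho},t\}$ and $x,x'$ near $K$ with $|x-x'|\le\rho$. The factor relating $\tilde\nu$ to $\nu$ is $e^{o(\lambda)}$ on compact sets. So, if $O$ is an open ball of diameter $\rho$ meeting $K$, then uniformly in $x\in O$,
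$$e^{-C\rho\lambda-o(\lambda)}\,\nu_{t_{-\rho}}(O)\le q_t^\varepsilon(x)\le e^{C\rho\lambda+o(\lambda)}\,\nu_{t_\rho}(O).$$
Cover $K$ by finitely many such balls, and apply (4.2) and (4.3) with $T$ large. Since $J_t$ and $J_t^\delta$ are continuous, letting $\rho\to0$ proves (1.3).

### Step 4: parts (ii) and (iii)

The triangle inequality gives $0\le J_t-J_t^\delta\le\sup_{\{w\le\delta\}}J_t$. Under (F), therefore, $J_t^\delta\to J_t$ uniformly on $\mathbb R^d$. By (1.4), $J_t\ge cw^2$, so $J_t$ is good when $h$ is proper. This proves (ii).

For (iii), it suffices to check two properties:

- the fibre $h^{-1}(y)$ is connected by Lipschitz curves;
- $\operatorname{dist}(z,h^{-1}(y))\to0$ as $h(z)\to y$.

Indeed, the first implies that $J_t$ vanishes on the fibre, so $J_t(z)\le C\operatorname{dist}(z,h^{-1}(y))^2$.

Both properties are immediate in cases (a), (b) and (c). A one-to-one $h$ with $m=d$ falls under (a) by invariance of domain. In case (d), solve
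$$\dot x=Dh^\top(Dh\,Dh^\top)^{-1}(x)\,(y-h(z)),\qquad x_0=z,$$
up to time one. The map $z\mapsto x_1$ is a locally Lipschitz retraction of $\mathbb R^d$ onto the fibre, and it moves $z$ by at most $C|h(z)-y|$. Both properties follow. ∎

## 5. Proof of Theorem 2

By Lemma 3(3) with $s=1$, it suffices to let $\lambda\to\infty$ in $\Lambda=\bigcup_n\Lambda_n$.

Fix an integer $T\ge1$. Let $s_0\in\mathcal T_n$ be nearest to $1-T\sqrt\varepsilon$. Divide $[s_0,1]$ into $N=\lceil\lambda^{49/100}\rceil$ equal blocks $[s_j,s_{j+1}]$, each of length $S\varepsilon$. Then
$$S\sim T\lambda^{1/100},\qquad S\sqrt\varepsilon\sim T/N .$$
On block $j$ we use the notation of Section 3 with $y=h(X_{s_j})$. Write $\mathcal K_j$ for the kernel, and put $u_j(z)=\sqrt\lambda\,(h(z)-h(X_{s_j}))$.

Set $\Gamma=aDh^\top A^{-2}$ and $\pi=\mathrm{Id}-\Gamma Dh$. Then $\pi(z)$ is the $|\cdot|_z$-orthogonal projection onto $\ker Dh(z)$. The functions $A^{\pm1}$, $\Gamma$, $\pi$ and
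$$\sqrt{2\kappa}=2^{-1/2}\big\|A^{-1/2}(A-A(X_1))\big\|_{\rm HS}$$
are bounded and Lipschitz.

### The estimate for one block

**Lemma 6.** *Almost surely there are numbers $c_j=c_j(\lambda)$ with the following properties. For each fixed $L$, the bounds hold for large $\lambda\in\Lambda$, uniformly in $j<N$, in $|z|\le\lambda^{1/3}$, and in $g$ and $e$.*

*(a) If $g\in C^2$ and $|\nabla g|,|D^2g|\le L$, then*
$$\log\int\mathcal K_j(z,dx)\,e^{\sqrt\lambda(g(x)-g(z))}\le c_j+\begin{cases}S\big(\frac12|\sigma^\top\nabla g|^2(z)-\kappa(z)\big)+o(S),&|u_j(z)|\le S^2,\\-S^3,&|u_j(z)|>S^2.\end{cases}$$

*(b) If $|u_j(z)|\le S^{1/4}$ and $e\in\mathbb R^d$ with $|e|\le L$, then the set*
$$G_j(z,e)=\big\{x:\ |u_{j+1}(x)|\le S^{1/4},\ |\sqrt\lambda(x-z)-S\pi(z)e|\le S^{2/3}\big\}$$
*satisfies*
$$\log\mathcal K_j(z,G_j(z,e))\ge c_j-S\big(\tfrac12|e|_z^2+\kappa(z)\big)-o(S).$$

**Proof.** *Step 1: a Gaussian model.* Take $z^*\in\varepsilon\mathbb Z^d$ and $u\in\varepsilon\mathbb Z^m$ with $|z^*|\le\lambda$ and $|u|\le2S^2$. In Steps 1 and 2, coefficients without an argument are evaluated at $z^*$. Put
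$$\bar\zeta=\sigma W,\qquad \bar U=u+Dh\,\bar\zeta,\qquad \bar\ell=\ell(\bar U).$$
The process $\bar U$ is a Brownian motion with covariance $A^2$. Its Kalman–Bucy filter has covariance $\Sigma_\tau=A\tanh(\tau A)$ and mean $\hat U$, where
$$d\hat U=\Sigma\big((U^0-\hat U)d\tau+dv\big),\qquad \hat U_0=u.$$
Under the probability proportional to $e^{\bar\ell}d\mathbb P$, the law of $\bar U_S$ is $N(\hat U_S,\Sigma_S)$. The usual formula for the likelihood of the observations gives
$$\log\mathbb Ee^{\bar\ell}=\int_0^S\hat U\cdot dv-\frac12\int_0^S|\hat U-U^0|^2d\tau. \tag{5.1}$$
These identities hold for Wiener-almost every observation path. They therefore hold almost surely for $\int_0^\cdot U^0+v$, whose law is absolutely continuous with respect to Wiener measure.

Write $\hat U_\tau-U^0_\tau=\operatorname{sech}(\tau A)u+\Delta_\tau$, so that
$$d\Delta=-\Sigma\Delta\,d\tau+\Sigma\,dv-dU^0,\qquad\Delta_0=0 .$$
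We estimate $\Delta$ under the original probability $P$. Let $O_*(r)$ denote a variable whose $L^p(P)$ norm is at most $C_pr$ for every $p$, with deterministic $C_p$ independent of $\lambda,j,z^*,u$.

Under $P$, $v$ is a Brownian motion independent of $U^0$. The process $U^0$ has bounded covariance rate $A(X_{s_j+\varepsilon\tau})^2$, and its drift is $O_*(\sqrt\varepsilon)$ by (H2a). The fundamental solution $\operatorname{sech}(\tau A)\cosh(\tau'A)$ of the equation for $\Delta$ is $O(e^{-c(\tau-\tau')})$. By the Burkholder–Davis–Gundy inequality,
$$\Delta_\tau=O_*(1),\qquad\int_0^S\Delta\cdot dv=O_*(\sqrt S),\qquad\int_0^S\operatorname{sech}(\tau A)(dv-\Delta\,d\tau)=O_*(1).$$

Itô's formula for $\Delta\cdot A^{-1}\Delta$ gives
$$2\int_0^S\Delta\cdot\tanh(\tau A)\Delta\,d\tau=\int_0^S\operatorname{tr}\big(A\tanh^2(\tau A)+A^{-1}A(X_{s_j+\varepsilon\tau})^2\big)d\tau+O_*(\sqrt S).$$
We have $\tanh(\tau A)=\mathrm{Id}+O(e^{-c\tau})$ and $X_{s_j+\varepsilon\tau}-X_1=O_*(\varepsilon^{1/4})$. Hence
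$$\frac12\int_0^S|\Delta|^2d\tau=S\kappa(z^*)+\frac S2\operatorname{tr}A(X_1)+O_*(\sqrt S).$$

Define
$$c_j=\int_0^SU^0\cdot dv-\frac S2\operatorname{tr}A(X_1).$$
This is $O_*(S)$ and does not depend on $z^*$ or $u$.

An $O_*(r)$ variable exceeds $rS^{0.1}$ with probability smaller than any power of $1/n$. There are only polynomially many choices of $(\lambda,j,z^*,u)$ with $\lambda\in\Lambda_n$. Substituting in (5.1) and using Borel–Cantelli, we find that almost surely, for large $n$ and all these choices,
$$\Big|\log\mathbb Ee^{\bar\ell}-c_j+S\kappa(z^*)+\tfrac12u\cdot A^{-1}\tanh(SA)u\Big|\le S^{0.6}+S^{0.1}|u|, \tag{5.2}$$
$$|\hat U_S-U^0_S|\le2S^{0.1},\qquad\|U^0\|_S,\ \|v\|_S\le S^{0.6},\qquad|c_j|\le S^2. \tag{5.3}$$
Fix such a realization.

*Step 2: the Gaussian forms of (a) and (b).* Decompose
$$\bar\zeta=\Gamma(\bar U-u)+\pi\bar\zeta .$$
Since $\pi aDh^\top=0$, the Brownian motion $\pi\bar\zeta$ is independent of $\bar U$, and hence of $\bar\ell$. Its covariance is $\pi a\pi^\top\le a$. So for $p\in\mathbb R^d$ with $|p|\le L$,
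$$\log\mathbb Ee^{\bar\ell+p\cdot\bar\zeta_S}\le\log\mathbb Ee^{\bar\ell}+\frac S2|\sigma^\top p|^2+p\cdot\Gamma(\hat U_S-u)+C .$$
The quadratic term in $u$ from (5.2) absorbs the terms linear in $|u|$, at a cost $O(S^{0.2})$. Therefore
$$\log\mathbb Ee^{\bar\ell+p\cdot\bar\zeta_S}\le c_j+S\big(\tfrac12|\sigma^\top p|^2-\kappa(z^*)\big)+o(S). \tag{5.4}$$

Now let $|u|\le2S^{1/4}$, and consider
$$\mathcal G=\big\{|\bar U_S-U_S^0|\le\tfrac12S^{1/4}\big\}\cap\big\{|\pi\bar\zeta_S-S\pi e|\le1\big\}.$$
Under the probability proportional to $e^{\bar\ell}d\mathbb P$, these two events are independent. The first has probability tending to one, by (5.3). The process $\pi\bar\zeta$ is a standard Brownian motion on $(\ker Dh,|\cdot|_{z^*})$, and $|\pi e|_{z^*}\le|e|_{z^*}$. So the second event has probability at least $\exp(-\frac S2|e|_{z^*}^2-o(S))$. Thus
$$\log\mathbb E[e^{\bar\ell};\mathcal G]\ge c_j-S\big(\tfrac12|e|^2_{z^*}+\kappa(z^*)\big)-o(S). \tag{5.5}$$
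On $\mathcal G$ we also have $|\bar\zeta_S-S\pi e|\le CS^{0.6}$.

*Step 3: comparison with the diffusion.* Let $|z|\le\lambda^{1/3}$ and $|u_j(z)|\le S^2$. Choose $z^*,u$ within $C\varepsilon$ of $z,u_j(z)$, and drive both models by the same $W$.

By (3.2), $\mathbb P(\|\zeta\|_S\ge S^3)\le e^{-cS^5}$. Until $|\zeta|$ reaches $S^3$, the differences $\zeta-\bar\zeta$ and $U-\bar U$ have drift and diffusion coefficients $O(\lambda^{-1/6})$. By the exponential martingale inequality, outside an event of probability $e^{-cS^5}$ we have $\|\zeta\|_S\le S^3$ and
$$\|\zeta-\bar\zeta\|_S+\|U-\bar U\|_S\le CS^3\lambda^{-1/6},\qquad\Big|\int_0^S(v_S-v)\cdot d(U-\bar U)\Big|\le CS^4\lambda^{-1/6}.$$
Off that exceptional event,
$$|\ell(U)-\bar\ell|\le CS^7\lambda^{-1/6}=o(1),\qquad \sqrt\lambda\big(g(\xi_{s_{j+1}})-g(z)\big)=\nabla g(z)\cdot\bar\zeta_S+o(1).$$
There $\mathcal G$ also implies $\xi_{s_{j+1}}\in G_j(z,e)$, because $u_{j+1}(\xi_{s_{j+1}})=U_S-U_S^0$.

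Lemma 4 with $\Theta=S$ gives $\mathbb Ee^{2\ell(U)+2L\|\zeta\|_S}\le e^{CS^3}$. Its proof gives the same bound for the Gaussian model. By Cauchy–Schwarz, the exceptional event contributes at most $e^{-cS^5}$ in either model. This is negligible, since $|c_j|\le S^2$. So (5.4) gives the first case of (a), and (5.5) gives (b).

*Step 4: the case $|u_j(z)|>S^2$.* By (3.2), outside an event of probability $e^{-cS^4}$ we have $|U_\tau|\ge S^2/2$ for all $\tau\le1$. There $\mathcal Q\ge S^4/4$. Apply Lemma 4 with $\eta=1/4$, and then Cauchy–Schwarz. The integral in (a) is at most $e^{CS^3-cS^4}\le e^{c_j-S^3}$. ∎

### Lower bound

Put
$$\nu=e^{-\sum_jc_j}\,\mu_{s_0}\mathcal K_0\cdots\mathcal K_{N-1},$$
so that $\mu_1=\nu/\nu(\mathbb R^d)$. Let $\phi:[0,T]\to\mathcal M$ be Lipschitz with $\phi_0=X_1$ and $\phi_T\in O$. Set $x_j=\phi_{jT/N}$ and $e_j=(x_{j+1}-x_j)/(S\sqrt\varepsilon)$.

Consider any sequence with $z_0\in\mathbb B(X_{s_0},\varepsilon)$ and $z_{j+1}\in G_j(z_j,e_j)$. It satisfies $|u_j(z_j)|\le S^{1/4}$ for every $j$, and
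$$z_{j+1}=z_j+\pi(z_j)(x_{j+1}-x_j)+o(1/N).$$
Since $\phi$ lies in $\mathcal M$, we have $\dot\phi=\pi(\phi)\dot\phi$, and so
$$x_{j+1}=x_j+\pi(x_j)(x_{j+1}-x_j)+O(N^{-2}).$$
The discrete Gronwall lemma gives $\max_j|z_j-x_j|\to0$, uniformly over such sequences.

Lemma 6(b) therefore applies at every step, and $z_N\in O$ for large $\lambda$. Multiply the $N$ bounds and use Lemma 3(1) for $z_0$. This gives
$$\liminf\sqrt\varepsilon\log\nu(O)\ge-\int_0^T\big(\tfrac12|\dot\phi|_\phi^2+\kappa(\phi)\big). \tag{5.6}$$
Since $\kappa(X_1)=0$, the constant path gives $\nu(\mathbb R^d)\ge e^{-o(\sqrt\lambda)}$.

For the reverse bound, define $\nu'$ like $\nu$, but keep only paths with $|\xi_{s_j}|\le\lambda^{1/3}$ for all $j<N$. By Lemma 3(2) with $s=1$,
$$(\nu-\nu')(\mathbb R^d)\le\lambda^Ce^{-c\lambda^{2/3}}\nu(\mathbb R^d). \tag{5.7}$$
Lemma 6(a) with $g=0$ gives $\nu'(\mathbb R^d)\le e^{o(\sqrt\lambda)}$. Hence, for every $T$,
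$$\sqrt\varepsilon\log\nu(\mathbb R^d)\to0. \tag{5.8}$$

Waiting at $X_1$ costs nothing, so restricting to integer durations $T$ loses nothing. The lower bound of Theorem 2 now follows from (5.6), (5.8) and (1.5).

### Upper bound

For an integer $i\ge1$, apply Lemma 5 to
$$w_i=\sqrt{2\kappa}+i\,|h-h(X_1)|,$$
and take $T\ge T_0$. If $|u_j(z)|\le S^2$, then $h(z)-h(X_1)=o(1)$ uniformly. For such $z$,
$$\frac{f(z)}T+\frac12|\sigma^\top\nabla f|^2(z)\le\kappa(z)+o(1).$$

Put $f_j=(j/N)f$, and recall that $\sqrt\lambda/N\sim S/T$. Both cases of Lemma 6(a), with $g=f_{j+1}$, then give
$$\int\mathcal K_j(z,dx)\,e^{\sqrt\lambda f_{j+1}(x)}\le e^{c_j+o(S)}\,e^{\sqrt\lambda f_j(z)}\qquad(|z|\le\lambda^{1/3}).$$
Iterating yields $\nu'(e^{\sqrt\lambda f})\le e^{o(\sqrt\lambda)}$. Use (5.7), (5.8) and Chebyshev's inequality, and let $\eta\to0$ and $L\to\infty$ in Lemma 5. For every $i$ we obtain
$$\limsup\sqrt\varepsilon\log\mu_1(K)\le-\inf_Kd_{w_i}^\delta .$$

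It remains to show that $D:=\sup_i\inf_Kd^\delta_{w_i}$ is at least $\inf_KI^\delta$. We may assume $D<\infty$. Choose curves $\gamma_i$ that start in $K$, stop on first reaching $\{w_i\le\delta\}$, and have $w_i$-weighted length at most $D+1/i$.

Their Euclidean lengths are at most $C(D+1)/\delta$. After parametrization at constant speed, a subsequence converges uniformly to a Lipschitz curve $\gamma$ starting in $K$. Applying (1.4) to $|h-h(X_1)|$ shows that, along $\gamma_i$,
$$|h-h(X_1)|^2\le\delta^2/i^2+C(D+1)/i .$$
Thus $\gamma$ lies in $\mathcal M$ and ends in $\{\sqrt{2\kappa}\le\delta\}$. Since $w_i\ge\sqrt{2\kappa}$, lower semicontinuity of weighted length gives $\inf_KI^\delta\le D$. This proves the upper bound.

Finally, on $\mathcal M$,
$$I\le I^\delta+\sup\{I(z):z\in\mathcal M,\ \sqrt{2\kappa(z)}\le\delta\}.$$
Letting $\delta\to0$ gives the last assertion of Theorem 2. ∎
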